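# Quantum N-Boson Droplets between One and Two Dimensions: Exact Scaling Laws and the Crossover to Exponential Binding

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the large-$N$ binding energy $B_N$ of bosons with a contact attraction in every dimension $d=2-\epsilon$, $0<\epsilon\le1$. The model is defined by continuing all Feynman diagrams in $d$, with no ansatz or truncation. We prove that
$$(B_N/B_2)^{\epsilon/2}=1+\tfrac{\epsilon}{2}\,[\kappa_d+o(1)]\,N^{1+\epsilon/2}$$
uniformly in $\epsilon$, where $\kappa_d$ is given explicitly by the norm of the $d$-dimensional soliton. At fixed $\epsilon$ this establishes the power law $N^{1+2/\epsilon}$ with its exact coefficient. At fixed $\epsilon N$ it gives the whole crossover to the exponential law of the plane. We also obtain the generalized Tjon relation uniformly in $\epsilon$. In particular, if $\epsilon N\to s$, then $B_{N+1}/B_N\to\exp[\kappa_2/(1+\kappa_2s/2)]$, with $\kappa_2\approx2.148$.

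## I. Introduction

The binding energy of $N$ bosons with a contact attraction depends strongly on the dimension. On the line, McGuire's solution gives $B_N/B_2=N(N^2-1)/6$ [1]. In the plane, Rajeev [2] and Hammer and Son [3] predicted exponential growth, the latter with the ratio $B_{N+1}/B_N\to8.567$. This prediction has been tested numerically up to $N=26$ [4] and refined by Bogoliubov theory [5]. The exponential rate was recently proved by Frank and Seiringer [6]; see also Ref. [7].

Maki, Mohammadi and Zhou [8] considered the intermediate dimensions $d=2-\epsilon$. They assumed a density profile, quantized its size, and found $B_N\propto N^{1+2/\epsilon}$. They also proposed a large-$N$ version of Tjon's relation between consecutive binding energies [9]. In it, $B_{N+1}/B_N$ tends to one for $\epsilon>0$, but to a larger constant for $\epsilon=0$. Their coefficients depend on the assumed profile, and their power law does not turn into their exponential law as $\epsilon\to0$. To our knowledge, the power law has not been proved in any noninteger dimension, and the crossover has not been determined.

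The main obstacle is that the continued many-body inner product is not positive. For six independent standard Gaussian vectors $\mathbf x_1,\mathbf x_2,\mathbf x_3,\mathbf y_1,\mathbf y_2,\mathbf y_3$, the Cauchy–Binet formula gives
$$\big\langle[\det(\mathbf x_a\cdot\mathbf y_b)]^2\big\rangle=6d(d-1)(d-2),\tag{1.1}$$
which is negative for $1<d<2$. Such negative norms are known in field theory [10]. We therefore cannot use the many-body variational principle, or the de Finetti theorems behind the mean-field results of Refs. [6,11].

Our analysis relies on another kind of positivity. Each diagram is the $d$th power of a positive Gaussian integral, so the dimension plays the role of a real replica number. We bound the sum from below by an interpolation in the style of Guerra and Toninelli [12], and from above by a cavity argument in the style of Aizenman, Sims and Starr [13]. Convexity in $d$, with a planar estimate from Ref. [6] at the endpoint, makes the upper bound uniform.

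Section II defines the theory. Section III states the scaling law and derives the Tjon relation from it. Section IV reduces the scaling law to three estimates, which are proved in the appendices. Section V discusses the emission threshold, and Section VI concludes.

## II. Diagrammatic Theory in $2-\epsilon$ Dimensions

We set $\hbar=m=1$ and write
$$\nu=\frac\epsilon2=1-\frac d2,\qquad A_d=\frac{(4\pi)^{d/2}}{\Gamma(1+\nu)}.$$
The Hamiltonian is that of Ref. [8],
$$H=-\frac12\sum_i\nabla_i^2-g\sum_{i<j}\delta(\mathbf r_i-\mathbf r_j),\qquad g=\frac{\nu A_d}{a^\epsilon}.\tag{2.1}$$

Let $X_1,\dots,X_N$ be independent one-dimensional Brownian motions, with centered Gaussian starting points of variance $\sigma>0$. A *diagram* $G$ is a list of $|G|$ collisions, each consisting of a pair $\{i_k,j_k\}$ and a time $t_k$. Let $C_G$ be the covariance matrix of the collision variables $X_{i_k}(t_k)-X_{j_k}(t_k)$. Define
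$$Z_N(T;g)=\sum_G g^{|G|}\,w(C_G),\qquad w(C)=\det(2\pi C)^{-d/2}.\tag{2.2}$$
The symbol $\sum_G$ includes integration over $0<t_1<\dots<t_{|G|}<T$. The empty diagram contributes one.

In integer dimension, Eq. (2.2) is the Dyson series for the integral of $e^{-TH}$ applied to a Gaussian, because each Cartesian component supplies the same factor $\det(2\pi C_G)^{-1/2}$. For other $d$ it is the usual dimensional continuation of that series [14].

Appendix A shows that for $1\le d<2$ the series converges and the limit
$$B_N=\lim_{T\to\infty}T^{-1}\ln Z_N(T;g)\tag{2.3}$$
exists. It is independent of $\sigma$, nondecreasing in $N$, and proportional to $g^{1/\nu}$, with $B_2=1/a^2$. Thus $-B_N$ is the lowest singularity in energy of the continued $N$-body Green function. This defines the ground state energy.

**The two-body ladder.** Successive collisions of one pair are joined by the bubble $\Pi(u)=(4\pi u)^{-d/2}$. Summing over their number gives a positive measure on the total duration $u$,
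$$\mathcal T(du)=g\,\delta_0(du)+\sum_{m\ge1}g^{m+1}\Pi^{*m}(u)\,du .$$
The Laplace transform of $\Pi$ is $\hat\Pi(z)=z^{-\nu}/(\nu A_d)$, so that of $\mathcal T$ is the running coupling
$$\hat{\mathcal T}(z)=\frac{\nu A_d}{B_2^{-\nu}-z^{-\nu}},\qquad z>B_2.\tag{2.4}$$

**One particle.** Radial one-particle functions form an ordinary Hilbert space for every $d\in[1,2]$. We use
$$\int f=\frac{2\pi^{d/2}}{\Gamma(d/2)}\int_0^\infty f(x)x^{d-1}dx,\qquad \Delta=\partial_x^2+\frac{d-1}{x}\partial_x,$$
with the Neumann condition at the origin. The semigroup $P_t=e^{t\Delta/2}$ is self-adjoint and preserves positivity. It describes the Bessel process $\xi_t$ of dimension $d$. The Gaussians $p_r(x)=(2\pi r)^{-d/2}e^{-x^2/2r}$ satisfy
$$P_tp_r=p_{r+t},\qquad \int p_rp_s=[2\pi(r+s)]^{-d/2}.\tag{2.5}$$

Define
$$K_d=\sup_{\int u^2=1}\frac{\int u^4}{2+\int u'^2}.\tag{2.6}$$
For $d<2$, scaling gives the Hartree binding energy per particle,
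$$e(\gamma)=\sup_{\int u^2=1}\Big[\frac\gamma2\int u^4-\frac12\int u'^2\Big]=(K_d\gamma)^{1/\nu}.\tag{2.7}$$

**Gaussian rules.** We use two elementary facts throughout.

(G1) The determinant of a covariance matrix is the determinant of one diagonal block times that of the conditional covariance of the remaining variables. Conditioning lowers a covariance matrix in the sense of quadratic forms, and $w$ is decreasing in this order. In particular, $w(C)$ is at least the product of the weights of the diagonal blocks of $C$.

(G2) Let $\xi_0$ have density $p_\sigma$. The expectation of a product of factors $p_{r_k}(\xi_{t_k})$ and $e^{-b_l\xi_{t_l}^2}$ is the $d$th power of its value for one-dimensional Brownian motion. Indeed, multiplication and propagation of Gaussians produce widths independent of $d$ and prefactors that are $d$th powers.

**Adding a particle.** Given $G$, let $D(a,b)$ be the covariance of $X_i(t)$ and $X_j(s)$ conditioned on its collisions, where $a=(i,t)$ and $b=(j,s)$. Let a new particle collide with the old ones at $a_k=(j_k,t_k)$, $k=1,\dots,m$. By (G1),
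$$Z_n(T;g)=\sum_G g^{|G|}w(C_G)\,\mathcal W_g(G),\qquad \mathcal W_g(G)=\sum_{\{a_k\}}g^m\,w(C^0+D).\tag{2.8}$$
Here $G$ runs over diagrams of $n-1$ particles, $C^0$ is the covariance of the new path at the times $t_k$, and $D_{kl}=D(a_k,a_l)$.

## III. Binding Energies of N-boson States

### A. $D=2-\epsilon$

For real $d\in[1,2]$, the problem
$$\Delta Q-Q+Q^3=0,\qquad Q'(0)=0,\qquad Q(\infty)=0\tag{3.1}$$
has a unique positive solution $Q_d$ [15]. Put $M_d=\int Q_d^2$. Appendix A shows that
$$\kappa_d:=A_dK_d=\frac{8\pi}{\Gamma(1+\nu)\,M_d}\Big[\frac{\nu}{8\pi(1+\nu)}\Big]^\nu.\tag{3.2}$$
The last factor is one at $\nu=0$. We show in Section IV that $\kappa_d$ is continuous on $[1,2]$.

**Theorem 1.** *As $N\to\infty$,*
$$\Big(\frac{B_N}{B_2}\Big)^{\nu}=1+\nu\,[\kappa_d+o(1)]\,N^{1+\nu},\tag{3.3}$$
*where $o(1)$ tends to zero uniformly in $0<\epsilon\le1$.*

At fixed $\epsilon$ the second term dominates, and
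$$\lim_{N\to\infty}\frac{a^2B_N}{N^{1+2/\epsilon}}=\frac{\epsilon}{8\pi(2+\epsilon)}\Big[\frac{8\pi}{\Gamma(\epsilon/2)\,M_d}\Big]^{2/\epsilon}.\tag{3.4}$$
This proves the exponent of Ref. [8]. Their leading term is the Hartree energy of a chosen profile $f$, so it is asymptotically exact for the choice $f\propto Q_d^2$.

### B. Special cases: $D=1$ and $D\to2$

On the line, $Q_1=\sqrt2\,\mathrm{sech}\,x$ and $M_1=4$. The right side of Eq. (3.4) is then $1/6$, in agreement with McGuire's solution, which is not used in the proof.

In the plane, $M_2\approx11.70$ is the norm of the Townes soliton [16], and $\kappa_2=8\pi/M_2\approx2.148$. If $N\to\infty$ with $\epsilon N\to s\in[0,\infty)$, then $N^\nu\to1$, and Theorem 1 gives
$$\frac1N\ln\frac{B_N}{B_2}\longrightarrow\frac2s\ln\Big(1+\frac{\kappa_2s}{2}\Big).\tag{3.5}$$
At $s=0$ the right side is the planar rate $\kappa_2$. Extrapolating Eq. (3.4) to this regime would omit the $1$ in the logarithm, and so give the wrong exponential rate for every finite $s$.

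### C. Generalized Tjon Relation

The asymptotics of a sequence do not by themselves control its consecutive ratios. The missing information comes from an inequality valid at every particle number. Write $\ell_n=\ln(B_{n+1}/B_n)\ge0$.

**Theorem 2.** *For all $n\ge3$ and $0<\epsilon\le1$,*
$$(n+2)\,\ell_n\ge(n-2)\,\ell_{n-1}.\tag{3.6}$$
*As $N\to\infty$, uniformly in $0<\epsilon\le1$,*
$$\ln\frac{B_{N+1}}{B_N}=[1+o(1)]\,\frac{(1+\nu)\,\kappa_dN^\nu}{1+\nu\kappa_dN^{1+\nu}}.\tag{3.7}$$

*Proof.* Fix $x>0$. Add two particles to a diagram of $n-1$ particles, and discard the terms in which the two collide with each other. By (G1),
$$Z_{n+1}(T;gx)\ge\sum_G(gx)^{|G|}w(C_G)\,\mathcal W_{gx}(G)^2 .$$
The Cauchy–Schwarz inequality then gives
$$\sqrt{Z_{n+1}(T;gx)\,Z_{n-1}(T;g/x)}\ge\sum_Gg^{|G|}w(C_G)\,\mathcal W_{gx}(G).$$
The right side is the $n$-particle sum at coupling $g$ with an extra factor $x^{k_n}$, where $k_i$ counts the collisions of particle $i$. By symmetry this factor may be replaced by $n^{-1}\sum_ix^{k_i}$. If there are $k$ collisions in all, that average is at least $x^{2k/n}$. Hence
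$$Z_{n+1}(T;gx)\,Z_{n-1}(T;g/x)\ge Z_n(T;gx^{2/n})^2 .$$
Taking growth rates and putting $y=x^{1/\nu}$, we obtain
$$yB_{n+1}+y^{-1}B_{n-1}\ge2y^{2/n}B_n\qquad(y>0).$$
The choice $y=(B_{n-1}/B_{n+1})^{1/2}$ gives Eq. (3.6). Equivalently, $(n+2)(n+1)n(n-1)\ell_n$ is nondecreasing.

Now let $\Phi(x)=\nu^{-1}\ln(1+\nu\kappa_dx^{1+\nu})$. Theorem 1 says that $\ln(B_n/B_2)=\Phi(n+o(n))$, uniformly in $\epsilon$. Also $|d\ln\Phi'/d\ln x|\le1$.

Fix a small $\theta>0$ and put $m=\lfloor\theta N\rfloor$. The sums of $\ell_n$ over $N\le n<N+m$ and over $N-m\le n<N$ both equal
$$m\,\Phi'(N)\,[1+O(\theta)+o(1)].$$
By the monotonicity just proved, each term of the first sum is at least $[1-O(\theta)]\ell_N$. Each term of the second is at most $[1+O(\theta)]\ell_N$. Letting $N\to\infty$ and then $\theta\to0$ gives $\ell_N/\Phi'(N)\to1$ uniformly, which is Eq. (3.7). ∎

In particular,
$$\frac{B_{N+1}}{B_N}\longrightarrow\exp\frac{\kappa_2}{1+\kappa_2s/2}\qquad(\epsilon N\to s),\tag{3.8}$$
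$$\frac{B_{N+1}}{B_N}-1\sim\frac{1+2/\epsilon}{N}\qquad(\epsilon N\to\infty).\tag{3.9}$$
The curve (3.8) falls continuously from the Hammer–Son value $8.567$ to one. It joins the two separate Tjon relations of Ref. [8].

## IV. Effect of Quantum Fluctuations

By Eq. (2.4), Theorem 1 is equivalent to
$$(B_N/N)^\nu=[K_d+o(1)]\,N\hat{\mathcal T}(B_N).$$
This is the Hartree formula (2.7) with the running coupling in place of the bare one, which is the prescription that Hammer and Son used in the plane [3]. We must show that all other fluctuations are of lower order.

Both of our bounds use the same inequality. Given a diagram, let $r_i(t)$ be the conditional variance of $X_i(t)$, and $R_{ij}(t)$ that of $X_i(t)-X_j(t)$.

**Lemma 3.** *All conditional covariances $D(a,b)$ are nonnegative. Let $F$ be a set of particles, let $\eta>0$, and put $\varrho=\sum_{i\in F}p_{r_i(t)+\eta}$. Then*
$$\sum_{\substack{i<j\\ i,j\in F}}[2\pi R_{ij}(t)]^{-d/2}\ \ge\ \frac12\int\varrho^2-\frac{|F|}{2}(4\pi\eta)^{-d/2}.\tag{4.1}$$
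*The same holds for Ornstein–Uhlenbeck paths, and after inserting finitely many factors $e^{-bX_i(s)^2}$ with $b>0$.*

*Proof.* On a finite set of times, the inverse covariance of the paths is positive definite and has nonpositive off-diagonal entries. A collision identifies two coordinates, and an inserted factor increases a diagonal entry. Both operations preserve these properties. The inverse of such a matrix has nonnegative entries, so $D\ge0$. Hence $R_{ij}\le r_i+r_j+2\eta$, and Eq. (4.1) follows from Eq. (2.5). ∎

Define
$$Y_N(d)=\frac{(B_N/B_2)^\nu-1}{\nu A_dN^{1+\nu}}.$$
Theorem 1 asserts that $Y_N(d)\to K_d$ uniformly on $[1,2)$. Appendices B, C and D prove the following three estimates.

**Proposition 4.** *If $N\to\infty$ along a sequence on which $d_N\in[1,2)$ tends to $d_0\in[1,2]$, then $\liminf Y_N(d_N)\ge K_{d_0}$.*

**Proposition 5.** *For fixed $d\in[1,2)$, $\ \limsup_N B_N^\nu/(gN^{1+\nu})\le K_d$.*

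**Proposition 6.** *For $N\ge4$ there are log-convex functions $\Lambda_N$ on $[1,2]$ such that*
$$N^{1+\nu}Y_N(d)\le\Lambda_N(d)\le B_N^\nu/g\quad(d<2),\qquad \limsup_N\Lambda_N(2)/N\le K_2 .$$

*Proof of Theorem 1.* The functions $\lambda_N(d)=\Lambda_N(d)/N^{1+\nu}$ are log-convex, since $\nu$ is affine in $d$. The propositions show that $\lambda_N(d)\to K_d$ for each $d<2$, and that $\limsup\lambda_N(2)\le K_2$. Hence $\ln K_d$ is convex on $[1,2]$.

It is also lower semicontinuous. Indeed, by Appendix A the supremum (2.6) may be taken over finite sums of Gaussians, and each such sum gives a continuous function of $d$. A finite, convex, lower semicontinuous function on a closed interval is continuous.

Apply the pointwise upper bound on $\lambda_N$ at the points of a fine finite grid, and log-convexity between them. Since $K_d$ is uniformly continuous, this gives $Y_N(d)\le\lambda_N(d)\le K_d+o(1)$ uniformly. Proposition 4, compactness of $[1,2]$ and continuity of $K_d$ give the uniform lower bound. ∎

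## V. Discussion of the Emission Threshold

At fixed $\epsilon$, Eqs. (3.4) and (3.9) give the energy needed to remove one particle,
$$B_N-B_{N-1}\sim\frac{1}{8\pi a^2}\Big[\frac{8\pi N}{\Gamma(\epsilon/2)\,M_d}\Big]^{2/\epsilon}.\tag{5.1}$$
The spacing of the lowest collective levels in Ref. [8] is of the same order, $N^{2/\epsilon}$. Measured from the ground state, only a bounded number of the $N^{3/2}/\epsilon^{1/2}$ levels counted there can therefore lie below the emission threshold. The others could at most describe resonances.

In the crossover regime the separation energy is much larger relative to $B_N$. By Eq. (3.8), it is the finite fraction $1-\exp[-\kappa_2/(1+\kappa_2s/2)]$ of the total binding energy.

## VI. Conclusions

The main results are Eqs. (3.3) and (3.7). They give the ground state scaling and the Tjon relation of the full theory, with exact constants and with errors uniform between one and two dimensions. The droplet binds at the planar rate for $1\ll N\ll1/\epsilon$, and it crosses over toward the power law at $N\sim1/\epsilon$.

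The results are of leading order. At fixed $\epsilon$ they determine $B_N$ up to a factor $1+o(1)$, whereas in the crossover they determine $\ln(B_N/B_2)$ up to such a factor. We have not determined the excited spectrum or the lifetimes in noninteger dimension.

## Appendix A: The Binding Energy and the Soliton

**Existence of $B_N$.** Given the earlier collision variables, the $k$th has variance at least $2(t_k-t_{k-1})$, with $t_0=0$. By (G1),
$$\int_0^\infty e^{-zT}Z_N\,dT\le\frac1z\sum_{k\ge0}\Big[\binom N2g\,\hat\Pi(z)\Big]^k ,$$
which is finite for large $z$. Since $Z_N$ increases with $T$, it is finite and exponentially bounded.

The matrix $C_G$ has the form $C'+\sigma C''$, where $C'$ and $C''$ are positive semidefinite and $C''$ has rank at most $N$. Raising $\sigma$ to $\sigma'$ therefore multiplies $\det C_G$ by a factor between $1$ and $(\sigma'/\sigma)^N$. So the growth rate does not depend on $\sigma$.

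Splitting the collisions at a time $T_0$ and using (G1), we get
$$Z_N(T_0+T)\ge(1+T_0/\sigma)^{-N}Z_N(T_0)\,Z_N(T).$$
Iteration gives
$$\liminf_{T\to\infty}T^{-1}\ln Z_N(T)\ge T_0^{-1}\big[\ln Z_N(T_0)-N\ln(1+T_0/\sigma)\big].$$
Taking the upper limit in $T_0$ proves that the limit (2.3) exists.

Monotonicity in $N$ follows by dropping diagrams. Multiplying all times and $\sigma$ by $\lambda$ is equivalent to replacing $g$ by $g\lambda^\nu$, so $B_N\propto g^{1/\nu}$. Finally,
$$Z_2=1+\int_0^T\Pi(\sigma+s)\,\mathcal T([0,T-s])\,ds.$$
Its Laplace transform converges exactly when $g\hat\Pi(z)<1$, which gives $B_2=1/a^2$.

**The soliton.** Call a finite positive combination of the functions $p_r$ a *Gaussian sum*. We show that Eq. (3.2) holds, and that Gaussian sums suffice in Eq. (2.6).

Write $\|u\|_{H^1}^2=\int(u^2+u'^2)$, and consider Weinstein's quotient [16],
$$J(u)=\frac{\int u^4}{(\int u'^2)^{1-\nu}(\int u^2)^{1+\nu}}.$$
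Optimizing over dilations gives
$$K_d=(1-\nu)^{1-\nu}(\nu/2)^\nu\sup_u J(u).\tag{A.1}$$
In the same way, on any dilation-invariant cone, a maximizer of $\|u\|_4/\|u\|_{H^1}$ also maximizes $J$.

For $d\ge1$, decreasing rearrangement with respect to $x^{d-1}dx$ does not increase $\int u'^2$. A nonnegative decreasing function in the unit ball of $H^1$ is bounded by $C(1+|\ln x|)^{1/2}$ for $x\le1$, and by $Cx^{-d/2}$ for $x\ge1$. By Helly's theorem and dominated convergence, these functions form a compact subset of $L^4$. Hence a maximizer exists, and a multiple of it solves Eq. (3.1). By uniqueness, $\sup J=J(Q_d)$.

The identities $\int Q_d'^2+M_d=\int Q_d^4$ and $\int Q_d'^2=\frac d4\int Q_d^4$ give
$$J(Q_d)=\frac{2}{M_d}(1+\nu)^{-\nu}(1-\nu)^{-(1-\nu)}.$$
Together with Eq. (A.1), this proves Eq. (3.2).

Now let $\mathcal C$ be the $H^1$ closure of the Gaussian sums. It is a closed convex cone of decreasing functions. So $\|u\|_4/\|u\|_{H^1}$ has a maximizer $u$ in $\mathcal C$, which we normalize by $\|u\|_{H^1}=1$. The function
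$$v=(1-\Delta)^{-1}u^3=\int_0^\infty e^{-t}P_{2t}u^3\,dt$$
also belongs to $\mathcal C$, because products and $P_t$ preserve Gaussian sums and the map $u\mapsto v$ is continuous in $H^1$. Maximality gives
$$\|v\|_{H^1}^2=\int vu^3\le\|v\|_4\|u\|_4^3\le\|v\|_{H^1}\|u\|_4^4 .$$
On the other hand, $\|u\|_4^4=\langle u,v\rangle_{H^1}\le\|v\|_{H^1}$. Equality therefore holds in the Cauchy–Schwarz inequality, and $v\propto u$. So $u$ is a multiple of $Q_d$, and $Q_d\in\mathcal C$.

## Appendix B: Lower Bound by Interpolation

We prove Proposition 4. Fix $\gamma>1/K_{d_0}$. By Appendix A there is a Gaussian sum $\phi$ such that, in dimension $d_0$,
$$\int\phi^2=1,\qquad\frac\gamma2\int\phi^4-\frac12\int\phi'^2>1.\tag{B.1}$$
We work in dimension $d=d_N$ and normalize $\phi$ there. The one-particle integrals of Gaussian sums used below are continuous in $d$. Write $\phi^2=\sum_lc_lp_{b_l}$, with $c_l>0$.

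**Choice of units.** Since $Y_N$ does not depend on $g$, we may impose $\hat{\mathcal T}(N)=\gamma/N$, that is,
$$(N/B_2)^\nu=1+\nu A_dN^{1+\nu}/\gamma .$$
It suffices to prove that $B_N\ge N$ for large $N$, because this gives $Y_N\ge1/\gamma$.

We have $B_2^{-\nu}\ge1+\nu(A_dN/\gamma-\ln N)$, so $B_2\to0$. For fixed $z>0$,
$$\Big|\frac1{\hat{\mathcal T}(z)}-\frac N\gamma\Big|=\frac{|z^{-\nu}-N^{-\nu}|}{\nu A_d}=O(\ln N).$$
Thus $N\hat{\mathcal T}(z)\to\gamma$ for all $z>0$. By the continuity theorem for Laplace transforms, for each fixed $h\in(0,\frac12)$,
$$\gamma_N:=N\,\mathcal T([0,h^2])\longrightarrow\gamma.\tag{B.2}$$

**The interpolating sum.** Fix $\eta>0$. Divide $[0,T]$ into an even number $n$ of cells of length $h$. Let $I$ be the set of times at distance at least $h^2$ from the ends of the cells. For $0\le\theta\le1$ we allow two kinds of event.

- A *pair event* is a set of $m\ge1$ collisions of one pair within one cell. It carries the factor $\theta g^m$.
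- A *one-body event* consists of a particle $i$, a time $s\in I$ and an index $l$. It carries the factor $(1-\theta)\gamma_Nc_l$. Its variable is $X_i(s)+\sqrt{b_l+\eta}\,\zeta$, where $\zeta$ is a new standard normal variable.

Let $\mathcal Z(\theta)$ be the sum over configurations in which each particle takes part in at most one event per cell. The weight of a configuration is the product of these factors and $w(C)$, where $C$ is the covariance of all its variables. Then $\mathcal Z$ is a polynomial in $\theta$, and $\mathcal Z(1)\le Z_N(T;g)$.

Differentiation in $\theta$ singles out one event. Removing that event shows that $(\ln\mathcal Z)'$ is the weighted average, over configurations, of $\Delta_2-\Delta_1$. Here $\Delta_2$ and $\Delta_1$ are the total relative weights for inserting one admissible pair event or one-body event, without the factor $\theta$ or $1-\theta$.

Fix a configuration. Let $F(s)$ be the set of particles that have no event in the cell containing $s$, and put $\varrho_s=\sum_{i\in F(s)}p_{r_i(s)+\eta}$. By (G1) and Eq. (2.5),
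$$\Delta_1=\gamma_N\int_Ids\int\varrho_s\phi^2 .$$

Now insert a pair event starting at $s$. Its first variable has conditional variance $R_{ij}(s)$. Each later one has conditional variance at most $2\tau$, where $\tau$ is the time since the preceding collision of the event. Keeping only events with $s\in I$ and duration at most $h^2$, we find
$$\Delta_2\ge\frac{\gamma_N}N\int_Ids\sum_{\substack{i<j\\ i,j\in F(s)}}[2\pi R_{ij}(s)]^{-d/2}.$$
Conditioning on a one-body variable inserts a Gaussian factor, so Lemma 3 applies. Using also $\int(\varrho_s-N\phi^2)^2\ge0$, we obtain
$$(\ln\mathcal Z)'\ge-\frac{\gamma_NT}{2}\Big[N\int\phi^4+(4\pi\eta)^{-d/2}\Big].\tag{B.3}$$

**The free endpoint.** At $\theta=0$ the particles decouple. By (G2), $\mathcal Z(0)=(\int\mathsf M^np_\sigma)^N$, where
$$\mathsf M=P_h+\gamma_N\int_{h^2}^{h-h^2}P_{h-s}\,U\,P_s\,ds,\qquad U=P_\eta\phi^2 .$$
The operator $\mathsf M$ is self-adjoint and preserves positivity. Take $\sigma$ large enough that $p_\sigma\ge c\phi$ and $1\ge c\phi$ for some $c>0$. Since $n$ is even, Jensen's inequality gives
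$$\int\mathsf M^np_\sigma\ge c^2\langle\phi,\mathsf M^n\phi\rangle\ge c^2\langle\phi,\mathsf M\phi\rangle^n .$$
Moreover,
$$\langle\phi,\mathsf M\phi\rangle=1+h\Big[\gamma_N\int U\phi^2-\frac12\int\phi'^2\Big]+O(h^2).$$

Integrate Eq. (B.3) over $\theta$. Let $T\to\infty$, and then $N\to\infty$, using Eq. (B.2). The result is
$$\liminf\frac{B_N}N\ge\gamma\int U\phi^2-\frac12\int\phi'^2-\frac\gamma2\int\phi^4-O(h),$$
with the integrals taken in dimension $d_0$. As $h\to0$ and then $\eta\to0$, the right side tends to the energy in Eq. (B.1), which exceeds one. ∎

## Appendix C: Upper Bound by the Cavity Method

We prove Proposition 5. Fix $d<2$. By scaling and Eq. (2.7), it suffices to show that $\limsup B_N/N\le e(1)$ when $g=1/N$.

**A weak trap.** Fix $0<\omega\le1$. Replace the Brownian paths by stationary Ornstein–Uhlenbeck paths with covariance $c(t-s)=e^{-\omega|t-s|}/2\omega$. Relative to Brownian motion with $\sigma=1/\omega$, such a path has density
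$$\sqrt2\,\exp\Big[\frac{\omega T}2-\frac\omega2X(T)^2-\frac{\omega^2}2\int_0^TX^2dt\Big].\tag{C.1}$$
This factor lowers every covariance matrix, so the new sum satisfies $Z_n^\omega\ge Z_n$. Put
$$b_n=\limsup_{T\to\infty}T^{-1}\ln Z_n^\omega(T;1/n).$$
A path acquires in time $\tau$ the variance
$$v(\tau)=\frac{1-e^{-2\omega\tau}}{2\omega}\ge\frac25\min(\tau,1).$$
Hence $b_n<\infty$, as in Appendix A. We shall bound $b_n-b_{n-1}$ by using Eq. (2.8) with $g=1/n$.

Fix a diagram $G$ of the $n-1$ old particles. The sum of the old paths is uncorrelated with every collision variable, so conditioning does not change its covariances. Thus
$$D\ge0,\qquad\sum_jD\big((j,t),(j',t')\big)=c(t-t').\tag{C.2}$$

**Smearing the collisions.** Let $0<\eta\le1$. For collisions $a_1,\dots,a_m$ of the new particle, put $\tau_k=t_k-t_{k-1}$, with $\tau_1=\infty$. Since $D$ is positive semidefinite,
$$\frac{\det(C^0+D+\eta)}{\det(C^0+D)}\le\frac{\det(C^0+\eta)}{\det C^0}\le\prod_k\Big[1+\frac{2\eta}{v(\tau_k)}\Big].$$
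For the second inequality, subtract $e^{-\omega\tau_k}$ times the $(k-1)$th variable from the $k$th. This makes $C^0$ diagonal with entries $v(\tau_k)$, and Hadamard's inequality then bounds the numerator. It follows that
$$w(C^0+D)\le w(C^0+D+\eta)\prod_k(1+5\sqrt\eta)\,[1+f(\tau_k)],\tag{C.3}$$
where $f(\tau)=(5\eta/\tau)^{d/2}\,\mathbf 1\{\tau\le\sqrt\eta\}$.

**Removing the correlations.** Obtain $D^{(k)}$ from $D$ by deleting all off-diagonal entries outside the leading $k\times k$ block, and put $\Sigma_k=C^0+\eta+D^{(k)}$. Then $\Sigma_k\ge\eta$, and its diagonal entries are at most $\eta+1/\omega$.

The matrices $\Sigma_{k-1}$ and $\Sigma_k$ differ only in row and column $k$. Comparing their Schur complements at $k$ gives
$$\frac{\det\Sigma_{k-1}}{\det\Sigma_k}\le L:=1+\frac1{\omega\eta}.$$
Concavity of $\ln\det$ gives also
$$\ln\frac{\det\Sigma_{k-1}}{\det\Sigma_k}\le\mathrm{tr}\,\Sigma_k^{-1}(\Sigma_{k-1}-\Sigma_k)\le\frac2\eta\sum_{l<k}D_{kl}.$$
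Since $d\le2$ and $\min(L,e^x)\le1+Lx$ for $x\ge0$, we conclude that
$$w(C^0+D+\eta)\le w(\Sigma_1)\prod_k(1+y_k),\qquad y_k=\min\Big\{L,\frac{2L}\eta\sum_{l<k}D_{kl}\Big\}.\tag{C.4}$$

For any $q>0$ we have $fy_k\le qy_k+Lf\mathbf 1\{f>q\}$. Put $\tilde f=f+Lf\mathbf 1\{f>q\}$. For $a=(j,t)$ and $b=(j',t')$ with $t>t'$, define
$$\chi(a,b)=\tilde f(t-t')+\frac{2L(1+q)}\eta D(a,b),$$
and set $\chi=0$ otherwise. Then
$$[1+f(\tau_k)](1+y_k)\le1+\sum_{l<k}\chi(a_k,a_l).\tag{C.5}$$

The matrix $\Sigma_1$ is $C^0$ plus a diagonal matrix. So $\det(2\pi\Sigma_1)^{-1/2}$ is the average of a product of Gaussians over one Ornstein–Uhlenbeck path. Use Eq. (C.1), raise to the power $d$, and apply (G2). This gives
$$w(\Sigma_1)\le2e^{\omega T}\,\mathbb E\Big[e^{-\omega\xi_T^2/2}\prod_kp_{r_{j_k}(t_k)+\eta}(\xi_{t_k})\Big].\tag{C.6}$$

**Summing over the collisions.** Fix the Bessel path, and define a measure on points $a=(j,t)$ by
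$$\mu(da)=(1+5\sqrt\eta)\,g\,p_{r_j(t)+\eta}(\xi_t)\,dt.$$
By Eq. (C.2), for every $b$,
$$\int\chi(a,b)\,\mu(da)\le\beta:=6(2\pi\eta)^{-d/2}\Big[\int_0^\infty\tilde f\,d\tau+\frac{L(1+q)}{\eta\omega^2n}\Big].$$
Now $\int_0^\infty f\,d\tau=(5\eta)^{d/2}\eta^{\nu/2}/\nu$, and $\int\tilde f\,d\tau\to\int f\,d\tau$ as $q\to\infty$. Hence $\beta$ is as small as we please if we choose first $\eta$ small, then $q$ large, and then $n$ large. These choices do not depend on $G$, $T$ or the path. Assume $\beta\le1/4$.

Expand the product over $k$ of the right side of Eq. (C.5). In each term, every collision is either a root or is attached to one earlier collision, so the terms are rooted forests. Their total weight with respect to $\mu$ is $\exp\int\Theta\,d\mu$, where $\Theta(b)$ is the weight of all trees rooted at $b$. For trees of height at most $k$,
$$\Theta_0=1,\qquad\Theta_{k+1}(b)=\exp\int\chi(a,b)\,\Theta_k(a)\,\mu(da).$$
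Induction gives $\Theta\le e^{2\beta}\le2$. Combining Eqs. (C.3)–(C.6), we obtain
$$\mathcal W_g(G)\le2e^{\omega T}\,\mathbb E\Big[e^{-\omega\xi_T^2/2}\exp\Big(\lambda\int_0^TV_t(\xi_t)\,dt\Big)\Big],\tag{C.7}$$
where $\lambda=(1+5\sqrt\eta)e^{2\beta}$ and $V_t=g\sum_jp_{r_j(t)+\eta}$.

**Closing the recursion.** Equation (C.7) describes one radial particle in a bounded potential. For $\int u^2=1$, completing a square gives
$$\lambda\int V_tu^2-\frac12\int u'^2\le e(\lambda^2)+\frac12\int V_t^2 .$$
This bounds the growth rate of the $L^2$ norm for the equation $\partial_t\psi=\frac12\Delta\psi+\lambda V_t\psi$. The initial and final states in Eq. (C.7) are square integrable. The Feynman–Kac formula and Lemma 3 therefore give
$$\mathcal W_g(G)\le C_\omega\,e^{\alpha T}\exp\Big(g^2\int_0^Tdt\sum_{i<j}[2\pi R_{ij}(t)]^{-d/2}\Big),$$
with
$$\alpha=e(\lambda^2)+\omega+\frac{(4\pi\eta)^{-d/2}}{2n}.$$

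Expand the last exponential. Each term describes a set $G'$ of extra collisions among the old particles. By (G1),
$$w(C_G)\prod_{G'}(2\pi R_{ij})^{-d/2}\le w(C_{G\cup G'}).$$
Summing over $G$ and $G'$ with the binomial theorem yields
$$Z_n^\omega(T;g)\le C_\omega\,e^{\alpha T}\,Z_{n-1}^\omega(T;g+g^2).$$
For $g=1/n$ we have $g+g^2\le1/(n-1)$, so $b_n\le b_{n-1}+\alpha$.

Given $\delta>0$, choose $\omega$, $\eta$ and $q$, in that order, so that $\alpha\le e(1)+\delta$ for all large $n$. Then $\limsup b_N/N\le e(1)+\delta$. Since $B_N\le b_N$ at $g=1/N$, the proposition follows. ∎

## Appendix D: Uniformity up to Two Dimensions

We prove Proposition 6. Take $\sigma=1$. Call a diagram *reduced* if no two consecutive collisions involve the same pair. For $1\le d\le2$ define the power series
$$F_N(d,y)=\sum_{G\ \mathrm{reduced},\ G\ne\emptyset}y^{|G|}e^{-t_G}\,w(C_G),$$
where the times range over $(0,\infty)$ and $t_G$ is the last one. Let $\Lambda_N(d)$ be the reciprocal of its radius of convergence. By Hölder's inequality each coefficient is log-convex in $d$, and hence so is $\Lambda_N$.

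**The case $d<2$.** We have $F_N(d,y)\le\int_0^\infty e^{-T}Z_N(T;y)\,dT$. This is finite whenever the binding energy at coupling $y$ is less than one. By scaling, $\Lambda_N\le B_N^\nu/g$.

For the other inequality, split an arbitrary diagram into maximal runs of consecutive collisions of the same pair. Within each run, keep the first variable and replace the others by successive differences. This does not change the determinant. The differences are independent, with variances $2\tau$, and each contributes a factor $\Pi(\tau)$.

Consider the covariance of the remaining variables, conditioned on these differences. It can only decrease if we also condition on all increments of all paths during the runs. It then becomes the covariance of the reduced diagram obtained by shrinking every run to a point. Summing over the runs, we obtain, for $B_2<1$,
$$\int_0^\infty e^{-T}Z_N(T;g)\,dT\le1+F_N\big(d,\hat{\mathcal T}(1)\big).$$
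By Eq. (2.4), $B_N\le1$ whenever $B_2^{-\nu}>1+\nu A_d\Lambda_N$. Since $B_N/B_2$ does not depend on $B_2$, it follows that
$$(B_N/B_2)^\nu\le1+\nu A_d\Lambda_N(d).$$

**The case $d=2$.** Here we use the following result of Frank and Seiringer. On $L^2(\mathbb R^2)\otimes L^2_{\rm sym}(\mathbb R^{2(N-2)})$, define $S_1$ and $S_2$ by
$$\langle\psi,S_1\psi\rangle=\int\frac{\hat\psi_{12}^*\,\hat\psi_{13}}{|\mathbf p|^2+1}\,d\mathbf p,\qquad\langle\psi,S_2\psi\rangle=\int\frac{\hat\psi_{12}^*\,\hat\psi_{34}}{|\mathbf p|^2+1}\,d\mathbf p .$$
The integrals are over $\mathbb R^{2N}$, and $\hat\psi_{ij}=\hat\psi(\mathbf p_i+\mathbf p_j,(\mathbf p_k)_{k\ne i,j})$. Then
$$\|S_1\|=O\Big(\frac{\ln N}N\Big),\qquad\|S_2\|\le\frac{2(2\pi)^2}{M_2N}\,[1+o(1)].\tag{D.1}$$
These bounds are proved in Sec. 4 of Ref. [6], the first in Step 1 and the second in Steps 2–7. The constant $M_2$ is called $a_*$ there.

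At $d=2$, $w(C_G)$ is the expectation of a product of delta functions of planar paths. Inserting $\exp[-\frac12\sum_i|\mathbf r_i(t_G)|^2]$ multiplies it by at least $(2+t_G)^{-N}$. At the cost of a constant depending only on $N$, we may therefore insert this Gaussian and replace $e^{-t_G}$ by $e^{-t_G/2}$.

Each integral over a time gap now gives the free resolvent $2(|\mathbf p|^2+1)^{-1}$. A collision can be followed by one of $2(N-2)$ overlapping pairs, or by one of $\binom{N-2}2$ disjoint pairs. Hence the $k$th coefficient of $F_N(2,y)$ is at most $C_N\langle\psi_1,W^{k-1}\psi_2\rangle$, where
$$W=\frac{2}{(2\pi)^2}\Big[2(N-2)S_1+\binom{N-2}{2}S_2\Big].$$
Here $\psi_1$ is the restriction of the final Gaussian to $\mathbf r_1=\mathbf r_2$, and $\psi_2$ is the restriction of the resolvent applied to the initial Gaussian. Both are square integrable. By Eq. (D.1),
$$\Lambda_N(2)\le\|W\|\le\Big[\frac2{M_2}+o(1)\Big]N=[K_2+o(1)]\,N.\qquad∎$$
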